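\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\free}{\mathbb F_n}
\newcommand{\CV}{\mathrm{CV}_n}
\newcommand{\cv}{\mathrm{cv}_n}
\newcommand{\FF}{\mathcal{FF}_n}
\newcommand{\D}{\mathcal D}
\newcommand{\PD}{\mathbb P\mathcal D}
\newcommand{\PC}{\mathbb P\mathcal C}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Unfolding paths in Outer space that accumulate on\\ simplices of every possible dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge3$ and $0\le d\le 2n-3$ we construct an unfolding path in Outer space of rank $n$ whose limit set is the whole simplex of projective length measures, of dimension $d$, on a non-geometric arational tree with exactly two dual ergodic currents. The range is optimal: a limit set containing an arational tree has dimension at most $2n-3$. We also show that this bound fails without arationality.
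\end{abstract}

\section{Introduction}

A Teichm\"uller geodesic ray need not converge in the Thurston boundary. Lenzhen \cite{Len} found the first example. Leininger, Lenzhen and Rafi \cite{LLR} found one with arational vertical foliation, whose limit set is the whole interval of projective transverse measures. Masur asked whether limit sets can have higher dimension, and Lenzhen, Modami and Rafi \cite{LMR} showed that they can.

In Outer space $\CV$, a folding path converges in its forward direction, so these questions concern the backward direction, that is, \emph{unfolding paths}. An arational tree $T\in\partial\CV$ determines a simplex $\PD(T)\subset\partial\CV$ of projective length measures and a simplex $\PC(T)$ of projective dual currents. Bestvina, Gupta and Tao \cite{BGT} constructed a non-geometric arational tree in rank $7$ for which both simplices are intervals, together with an unfolding path whose limit set is $\PD(T)$. Bestvina, Field and Kwak \cite{BFK} later proved that for $n\ge5$ the largest dimension of $\PD(T)$ lies between $2n-7$ and $2n-2$. Their estimate concerns the simplex itself, and does not say how much of it a single path can accumulate on.

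We extend the theorem of \cite{BGT} to every rank $n\ge 3$ and to every dimension in which it can hold.

\begin{thm}\label{thm:main}
Let $n\ge3$ and $d\ge0$. The following are equivalent.
\begin{enumerate}
\item $d\le 2n-3$.
\item There are a non-geometric arational $\free$-tree $T$, with $\PD(T)$ a $d$-simplex and $\PC(T)$ a $1$-simplex, and an unfolding path in $\CV$ whose limit set is all of $\PD(T)$.
\item Some unfolding path in $\CV$ has a limit set that has dimension $d$ and contains an arational tree.
\end{enumerate}
\end{thm}

The main theorem of \cite{BGT} is statement (2) for $n=7$ and $d=1$. Already in rank $3$ we obtain a solid tetrahedron as a limit set. In rank $2$ every arational tree is uniquely ergometric, so the rank cannot be lowered. Arationality is also needed in (3), as the next result shows for even $n\ge8$.

\begin{prop}\label{prop:reducible}
For every even $n\ge4$ there is an unfolding path in $\CV$ whose limit set has dimension at least $\frac52n-6$.
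\end{prop}

We do not determine the largest dimension of an arbitrary limit set. It is at most $\dim\partial\CV=3n-5$ \cite{GL}.

As in \cite{BGT}, we use the folding and unfolding sequences of Namazi, Pettet and Reynolds \cite{NPR}, and we obtain one of each from a single sequence of bases. The graphs in our folding sequence have $2n-2$ edges, each of which can carry its own ergodic measure. The measures are kept apart by large twisting parameters, a device going back to Keane \cite{Keane} and Gabai \cite{Gabai}. To obtain arationality we treat the free factors one at a time, as in \cite{BFK}.

The main difficulty is to make the unfolding path approach a prescribed interior point of the simplex, which requires control of $2n-2$ weights at the same moment. The graphs in the unfolding sequence consist of a central loop and $n-1$ further loops on separating edges. Winding separating edges around the central loop adjusts $n-2$ weights, and partly unfolding the outer loops adjusts $n-1$ more. One separating edge is left over. We occasionally change the order of the twists so that this edge already has the largest weight, and then raise the other weights to match it.

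For the upper bound we follow \cite{BFK}, where ergodic measures produce an increasing chain of subgraphs. We shorten the chain by one by working in a graph with an illegal embedded circle.

\subsubsection*{Outline}
\begin{itemize}
\item Section~\ref{sec:background} states the results that we quote.
\item Section~\ref{sec:setup} defines the two sequences and fixes their parameters.
\item Section~\ref{sec:tree} studies the limiting tree and its length measures, and Section~\ref{sec:currents} its dual currents.
\item Section~\ref{sec:limit} constructs the unfolding path and finds its limit set.
\item Section~\ref{sec:upper} proves the upper bound and Proposition~\ref{prop:reducible}.
\item Section~\ref{sec:conclusion} assembles the proof of Theorem~\ref{thm:main}.
\end{itemize}

\section{Background}\label{sec:background}

We use the terminology of \cite[\S\S2--3]{BGT}. In particular, $\cv$ is unprojectivized Outer space, $\norm{g}_T$ is translation length, and $\D(T)$ is the cone of invariant length measures on $T$. A tree in $\partial\cv$ is \emph{arational} if every proper free factor acts freely and simplicially on its minimal subtree.

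\subsection{Unfolding paths}

A change of marking between graphs with train track structures is a \emph{train track map} if it sends edges to nondegenerate legal paths and legal turns to legal turns.

An \emph{unfolding path} is a continuous family $(Y_s)_{s\le0}$ in $\cv$ with compatible changes of marking $Y_s\to Y_{s'}$, for $s<s'$, which are isometric immersions on edges and induce at least two gates at each vertex. As in \cite{NPR,BFK}, different turns may fold at different speeds. Its image in $\CV$ is a Lipschitz geodesic, and its \emph{limit set} is its accumulation set in $\partial\CV$ as $s\to-\infty$. A backward infinite sequence of such maps, all of whose compositions are again such maps, can be filled in to an unfolding path by folding.

\subsection{Arational trees}

Let $\pi\colon\CV\to\FF$ be the projection to the free factor complex, and let $T$ be arational. We use the following facts.

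\begin{enumerate}
\item[(F1)] The complex $\FF$ is hyperbolic, and $\pi$ sends Lipschitz geodesics to uniform reparametrized quasi-geodesics \cite{BF}. The tree $T$ determines a point $[T]\in\partial\FF$. If $Y_i\to T$ then $\pi(Y_i)\to[T]$. If $\pi(Y_i)\to[T]$ then every accumulation point of $(Y_i)$ lies in $\PD(T)$ \cite{BR,Ham}.
\item[(F2)] The tree $T$ is indecomposable \cite{Rey}. Its nonzero length measures are non-atomic and positive on arcs. The vertices of the simplex $\PD(T)$ are the ergodic measures, and these are mutually singular \cite{Gui}.
\item[(F3)] The tree $T$ is the forward limit of a continuous folding path $(Y_s)_{s\ge0}$ in $\cv$, with compatible morphisms $\tilde Y_s\to T$ that are isometric on edges; see \cite{BR} and \cite[\S3.4]{Hor}. Since $T$ has dense orbits, $\vol Y_s\to0$.
\item[(F4)] If $T$ is free, all nonzero currents dual to $T$ have the same support \cite[Corollary 1.4]{CHR}.
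\item[(F5)] Suppose $T_0\to T_1\to\cdots\to T$ are compatible surjective morphisms, and any two points of any $T_s$ have images in some $T_t$ at the same distance as their images in $T$. If no map $T_t\to T$ is an isometry, then $T$ is non-geometric \cite{LP}.
\end{enumerate}

\begin{lemma}\label{lem:contained}
If the limit set of an unfolding path contains an arational tree $T$, then it is contained in $\PD(T)$.
\end{lemma}

\begin{proof}
Let $Y_{s_i}\to T$ with $s_i$ decreasing to $-\infty$. Then $\pi(Y_{s_i})\to[T]$. The part of the path between $Y_{s_{i+1}}$ and $Y_{s_i}$ projects uniformly close to a geodesic joining their projections. Hence $\pi(Y_s)\to[T]$ as $s\to-\infty$, and (F1) applies.
\end{proof}

\section{Main setup}\label{sec:setup}

Until the end of Section~\ref{sec:limit}, fix $n\ge3$ and $0\le d\le2n-3$.

\subsection{The automorphisms}

We define bases $\mathcal B_0,\mathcal B_1,\dots$ of $\free$, and call the passage from $\mathcal B_t$ to $\mathcal B_{t+1}$ \emph{stage $t$}. Put $P=10n^2$. The positive multiples $s$ of $P$ are the \emph{steering stages}. The stages $s-n,\dots,s-2$ form the \emph{block} of $s$. A stage is \emph{free} if it lies in none of the intervals $[s-n,s]$.

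Define indices $j_t\in\{1,\dots,n-1\}$ as follows. For $t\le n-2$ let $j_t=t+1$. After that, let $j_{t+1}$ be the index whose most recent occurrence in $j_0,\dots,j_t$ is earliest, except that
\[
j_{s+1}=j_{s-1}\qquad\text{when $s$ is a steering stage.}
\]
Between steering stages the indices repeat cyclically. \emph{When discussing stage $t$ we write $j=j_t$ and $m=j_{t+1}$.} These two indices are always distinct.

The parameters of stage $t$ are positive integers $p=p_t$ and $K=K_t$, and pairwise distinct positive integers $k_i$ for $i\ne m$. Write $\mathcal B_t=(a,x_1,\dots,x_{n-1})$ and $c=c_t=x_ja$. The basis $\mathcal B_{t+1}$ is
\begin{equation}\label{eq:basis}
\begin{aligned}
a'&=c, & x_m'&=(a^pc)\,x_m\,(a^pc)^{-1},\\
x_j'&=c^{K+k_j}\,a\,c^{-K-k_j},\qquad & x_i'&=c^{K+k_i}\,x_i\,c^{-K-k_i}\quad(i\ne j,m).
\end{aligned}
\end{equation}

\subsection{The unfolding sequence}

The graph $G_t$ has a central vertex $v$ with a loop $a$. For each $i\le n-1$ it has an edge $g_i$ from $v$ to a vertex $v_i$, and a loop $x_i$ at $v_i$. We call the edges $g_i$ \emph{sticks}. The closed paths $a$ and $g_ix_i\bar g_i$ represent $\mathcal B_t$. The gates at $v$ are
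\[
\{g_j\},\qquad\{\bar a\},\qquad\{a\}\cup\{g_i:i\ne j\},
\]
and all other gates are single directions. The loop $\gamma=\gamma_t=g_jx_j\bar g_ja$ is legal and represents $c_t$. By \eqref{eq:basis}, the following defines a change of marking $\psi_t\colon G_{t+1}\to G_t$:
\[
\begin{aligned}
a&\mapsto\gamma, & x_j&\mapsto a, & x_i&\mapsto x_i\quad(i\ne j),\\
g_m&\mapsto a^p\gamma g_m,\quad & g_j&\mapsto\gamma^{K+k_j-1}g_jx_j\bar g_j,\quad & g_i&\mapsto\gamma^{K+k_i}g_i\quad(i\ne j,m).
\end{aligned}
\]
All these paths are legal. The three gates of $G_{t+1}$ at $v$ map to the directions $a,\bar a,g_j$, and the three directions at $v_j$ map to $g_j,a,\bar a$. Directions at the other vertices map to their namesakes. So $\psi_t$ is a train track map.

Give the edges of $G_0$ length one, let $\ell_t$ be the pulled-back metric on $G_t$, and put $L_t=\ell_t(\gamma_t)$. Let $H_t$ be the marked metric graph obtained in place of $G_{t+1}$ when $K_t$ is replaced by $0$. Then $\psi_t$ factors into train track maps
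\begin{equation}\label{eq:factor}
G_{t+1}\longrightarrow H_t\longrightarrow G_t .
\end{equation}
The first map sends $g_i$ to $a^Kg_i$ for $i\ne m$, and sends every other edge to its namesake. The number $h_t=\vol H_t$ does not depend on $K_t$, and
\begin{equation}\label{eq:volume}
\vol G_{t+1}=h_t+(n-2)K_tL_t,\qquad L_{t+1}\le2h_t,\qquad L_{t+2}\ge K_tL_t .
\end{equation}

\subsection{The folding sequence}

Let $X_t$ be obtained from $G_t$ by collapsing $g_j$. It has $2n-2$ edges. Give it the gates
\[
\{x_j\}\cup\{g_i:i\ne j\},\qquad\{\bar x_j,a\},\qquad\{\bar a\}
\]
at $v$, and single directions elsewhere. Define $\phi_t\colon X_t\to X_{t+1}$ by
\begin{equation}\label{eq:phi}
\begin{gathered}
a\mapsto x_j,\qquad x_j\mapsto\bar g_j\,a\,g_j\,\bar x_j,\qquad x_i\mapsto x_i\quad(i\ne j),\\
g_m\mapsto\bar g_j\,\bar a\,g_j\,x_j^{-p}\,\bar g_j\,a^{K+k_j},\qquad
g_i\mapsto\bar g_j\,a^{k_j-k_i}g_i\quad(i\ne j,m).
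\end{gathered}
\end{equation}
Solving \eqref{eq:basis} for $\mathcal B_t$ and conjugating by $c^{K+k_j}$ shows that $\phi_t$ is a change of marking. The edge images are legal. The gates at $v$ map to the directions $\bar g_j,x_j,\bar x_j$ at $v_j$. The directions at $v_m$ map to $\bar a,x_m,\bar x_m$, which lie in different gates of $X_{t+1}$. All other directions map to their namesakes. So $\phi_t$ is a train track map.

For an edge $e$ of $X_t$, let the \emph{row} $r_t(e)\in\R^{EX_0}_{\ge0}$ record how many times the image of each edge of $X_0$ crosses $e$. At stage $t$ there are three new rows:
\begin{equation}\label{eq:rows}
\begin{aligned}
r_{t+1}(g_j)&=2r_t(x_j)+3r_t(g_m)+\textstyle\sum_{i\ne j,m}r_t(g_i),\\
r_{t+1}(x_j)&=r_t(a)+r_t(x_j)+p\,r_t(g_m),\\
r_{t+1}(a)&=(K+k_j+1)\,r_t(g_m)+r_t(x_j)+\textstyle\sum_{i\ne j,m}|k_j-k_i|\,r_t(g_i).
\end{aligned}
\end{equation}
Every other edge of $X_{t+1}$ has the row of its namesake. The transition matrix has determinant $\pm(2(K+k_j+1)-3)$, so it is invertible.

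Give the edges of $X_0$ distinct \emph{colors}, and call $d+1$ of the colors \emph{protected}. At stage $t$ pass the colors on by $x_j\to g_j$, $a\to x_j$, $g_m\to a$, and from every other edge to its namesake.

A loop $x_i$ of $X_t$ is \emph{due} at the first stage $t'\ge t$ with $j_{t'}=i$. The loop $a$ is due at the first $t'>t$ with $j_{t'}=j_t$. Thus at stage $t$ the loop $x_j$ falls due, the loop $a$ becomes the new $x_j$ and keeps its due date, and a new loop $a$, representing $c_t$, is \emph{born}. The loop born at stage $t$ is due at $t+n$, with the following exceptions for each steering stage $s$. The loop born at $s-2$ is due at $s+1$, and those born at $s-n+1,\dots,s-3$ are due one stage later than usual. So loops fall due in order of birth, except that those born in a block do so in the order
\begin{equation}\label{eq:order}
s-n,\quad s-2,\quad s-n+1,\ \dots,\ s-3 .
\end{equation}

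\subsection{Choice of parameters}

Put $\eps_t=2^{-t}/100$. We will choose a weighted $\ell^1$-norm $|\cdot|$ on $\R^{EX_0}$. Write
\[
N_t(e)=|r_t(e)|,\qquad u_t(e)=r_t(e)/N_t(e).
\]
Enumerate the finitely generated subgroups of $\free$ as $A_1,A_2,\dots$. To each steering stage assign a vector $w$ of positive rational weights on the colors, so that every such vector is used infinitely often. We write $w(e)$ for the weight of the color of $e$.

Given the earlier stages, choose $p$ and the $k_i$ by the following rules.

\begin{enumerate}
\item[(a)] \emph{At a free stage $t$.} If the color of $a$ is protected, let $p=1$. Otherwise take $p$ so large that $|u_{t+1}(x_j)-u_t(g_m)|\le\eps_t$. This determines the basis
\[
\mathcal B'_t=\{c,\,x_m',\,a\}\cup\{x_i:i\ne j,m\}.
\]
Suppose that $l\le t$ and that $A_l$ contains no conjugate of a nonzero power of $c$. Then its Stallings graph over $\mathcal B_t'$ has no cycle labelled by a power of $c$, so the exponents of $c$ in the cyclic words representing elements of $A_l$ are bounded. Take $M$ larger than all these bounds, and let $k_i=iM$.

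\item[(b)] \emph{In the block of $s$, and at stage $s-1$.} Let $p=1$ and $k_i=i$.

\item[(c)] \emph{At a steering stage $s$.} Let $p=1$. For the edges $e$ of $X_s$ put
\[
R_s=\frac{\ell_s(g_m)N_s(g_m)}{w(g_m)},\qquad z(e)=\frac{R_s\,w(e)}{N_s(e)},
\]
so that $z(g_m)=\ell_s(g_m)$. Choose distinct positive integers $k_i$, with $k_j$ within $n$ of $z(x_j)/(2L_s)$ and with $k_i$ within $n$ of $z(g_i)/(2L_s)$ for $i\ne j,m$.
\end{enumerate}

\begin{lemma}\label{lem:parameters}
The norm and the integers $K_t$ can be chosen so that the following hold for every $t$ and every steering stage $s$.
\begin{enumerate}
\item[\rm(K1)] If loops $e,e'$ of $X_t$ are due at stages $t_1<t_2$, then $6N_t(e)\le\eps_{t_1}N_t(e')$.
\item[\rm(K2)] $\sum_{i\ne j}N_t(g_i)\le\eps_tN_t(x_j)$.
\item[\rm(K3)] $|u_{t+1}(a)-u_t(g_m)|\le\eps_t$.
\item[\rm(K4)] $h_0h_t\le\eps_tK_tL_t$.
\item[\rm(K5)] $L_sN_s(x_j)+\sum_e\ell_s(e)N_s(e)\le2\eps_s\,\ell_s(g_m)N_s(g_m)$, where $e$ runs over the loops of $X_s$ other than $x_j$.
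\end{enumerate}
\end{lemma}

\begin{proof}
The rows $r_0(e)$ are the standard basis vectors, so we can choose the norm to satisfy (K1) and (K2) at time $0$. After that, (K2) follows inductively from (K1), since
\[
\sum_{i\ne m}N_{t+1}(g_i)\le2N_t(x_j)+3\sum_{i\ne j}N_t(g_i)\le3N_t(x_j)\le\eps_{t+1}N_{t+1}(x_m).
\]
At a steering stage $s$ we have $m=j_{s-1}$, so $N_s(g_m)\ge2N_{s-1}(x_m)$. Hence (K2) at time $s-1$ gives
\begin{equation}\label{eq:heaviest}
\sum_{i\ne m}N_{s-1}(g_i)\le\eps_sN_s(g_m).
\end{equation}

\emph{Stages outside the blocks.} Choose $K_t$ after the other parameters of stage $t$. Conditions (K3) and (K4) hold when it is large. The new loop $a$ is due after all other loops of $X_{t+1}$, so (K1) holds for pairs involving it when $K_t$ is large. Among the surviving loops, only the old $a$ changes its norm, which increases. Unless $t=s-1$ for a steering stage $s$, it is the last of them to fall due, so (K1) persists. The remaining case is treated with the block.

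For (K5), let $K_{s-1}\to\infty$. Then $\ell_s(g_m)\sim K_{s-1}L_{s-1}$, while $N_s(g_m)$ is constant. The only term on the left that varies is $\ell_s(a)N_s(a)\sim K_{s-1}L_{s-1}N_{s-1}(g_j)$. By \eqref{eq:heaviest}, (K5) holds for large $K_{s-1}$.

\emph{The block of $s$.} Here we choose all the parameters at once. For a large integer $Z$, let
\[
K_{s-n}=Z^n,\qquad K_{s-n+i}=Z^{2n+i}\quad(1\le i\le n-3),\qquad K_{s-2}=Z^{2n}.
\]
Write $\asymp$ for equality up to factors bounded independently of $Z$. The loops that fall due at stages $s-n,\dots,s-1$ were born before the block. So their rows, and the rows of all sticks at these stages, are independent of $Z$. For large $Z$ this gives (K3). It also shows that the loop born at a stage $t$ of the block has norm $\asymp K_t$, both before and after its modification at stage $t+1$. The exponents of $Z$ increase in the order \eqref{eq:order}, and older loops have norms independent of $Z$ and fall due earlier. So for large $Z$, (K1) holds up to time $s$ for all loops born before stage $s-1$.

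It remains to check (K4). At $t=s-n$ we have $L_{t+1}\asymp h_t$ and $K_tL_t/h_t\asymp Z^n$. Suppose that $t$ and $t+1$ lie in the block, that $L_{t+1}\asymp h_t$, and that $K_tL_t/h_t\asymp Z^\delta$ with $\delta>0$. Rule (b) and \eqref{eq:volume} give $h_{t+1}\asymp\vol G_{t+1}\asymp K_tL_t$. Therefore
\[
L_{t+2}\asymp h_{t+1}\qquad\text{and}\qquad K_{t+1}L_{t+1}/h_{t+1}\asymp K_{t+1}Z^{-\delta}.
\]
By induction the exponent $\delta$ is $n+\lceil i/2\rceil$ at stage $s-n+i$ for $0\le i\le n-3$, and is $n-\lceil(n-3)/2\rceil$ at stage $s-2$. All these exponents are positive, so (K4) holds for large $Z$.
\end{proof}

We fix such parameters from now on.

\section{The limiting tree}\label{sec:tree}

\subsection{Length measures on the folding sequence}

A length measure on $(X_t)$ is a sequence $\lambda=(\lambda_t)$ of non-negative length vectors, each the pull-back of the next. It satisfies $\lambda_0=\sum_e\lambda_t(e)r_t(e)$ for every $t$. Since the transition matrices are invertible, $\lambda\mapsto\lambda_0$ identifies the length measures with the nested intersection
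\[
C=\bigcap_t\operatorname{cone}\{u_t(e):e\in EX_t\}.
\]

\begin{lemma}\label{lem:cone}
For each protected color $\alpha$, the vectors $u_t(e)$ with $e$ of color $\alpha$ converge to a vector $u^\alpha$. These $d+1$ limits are linearly independent, and the largest distance from a vector $u_t(e)$ to the set $\{u^\alpha\}$ tends to $0$. Consequently $C$ is the simplicial cone spanned by the $u^\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:rows} and (K1)--(K3), the vector of each color moves by at most $3\eps_t$ at stage $t$, with one exception. If $t$ is free and the color of $a$ is unprotected, its vector is replaced by one within $\eps_t$ of $u_t(g_m)$. So the vectors of protected colors converge. Their limits are within $6\eps_0<1$ of distinct unit coordinate vectors in an $\ell^1$-norm, and hence are linearly independent.

In a maximal run of free stages, apart from its first stage, the colors visit $a$ in a fixed cyclic order of period $2n-2$. The color of $g_m$ is the successor of the color of $a$ in this order. Suppose an unprotected color is $k$ steps before the next protected color $\alpha$. By induction on $k$, after $k$ cycles its vector differs from $u^\alpha$ by at most a constant times $\eps_{t_0}$, where $t_0$ is the start of the run. Every run is longer than $(2n-2)^2+1$, so at its end all the vectors are this close to $\{u^\alpha\}$. Later stages only copy vectors and add summable errors. This proves the claim about distances, and the description of $C$ follows.
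\end{proof}

The image of any edge eventually crosses a stick, because every loop falls due. Under each $\phi_t$, the image of a stick crosses both a stick and $a$. Also, the image of an edge crosses the edge of the same color, and every color visits $a$ infinitely often. It follows that for every $t$ there is $t'$ such that each edge of $X_t$ maps over all of $X_{t'}$. Thus every nonzero $\lambda\in C$ is positive on all edges, and
\begin{equation}\label{eq:volzero}
\vol(X_t,\lambda_t)\longrightarrow0 .
\end{equation}
Let $T_\lambda\in\partial\cv$ be the limit of $(X_t,\lambda_t)$. It comes with compatible morphisms $\tilde X_t\to T_\lambda$ that are isometric on legal paths.

\subsection{Arationality}

\begin{lemma}\label{lem:legal}
Let $A$ be a finitely generated subgroup of the kernel of a nonzero homomorphism $\theta\colon\free\to\Z$. Then for some $t$, every nontrivial element of $A$ is represented by a legal loop in $X_t$.
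\end{lemma}

\begin{proof}
Consider a late run of free stages, and ignore its first $2n$ stages. There $\mathcal B_t$ consists of conjugates of $c_{t-n},\dots,c_{t-1}$, with $x_j$ conjugate to $c_{t-n}$. So the integers $\theta_t=\theta(c_t)$ satisfy $\theta_t=\theta_{t-1}+\theta_{t-n}$, and no $n$ consecutive ones vanish. Pick $t$ near the middle of the run with $\theta_t\ne0$. If $\theta_{t-1}=\theta_{t+1}=0$, then $\theta_{t-n}=\theta_t$ and $\theta_{t-n+1}=-\theta_t$. In every case two consecutive terms are nonzero. We may therefore fix free stages $t,t+1$ such that $A\in\{A_1,\dots,A_t\}$ and $A$ contains no conjugate of a nonzero power of $c_t$ or of $c_{t+1}$.

Let $1\ne g\in A$. By rule (a), the exponents $e$ of $c$ in the cyclic word for $g$ over $\mathcal B'_t$ satisfy $|e|<M$. We obtain $\mathcal B_{t+1}$ from $\mathcal B_t'$ by conjugating the letters other than $c$ by powers $c^{e_i}$, where $e_m=0$ and $e_i=K+iM$ for $i\ne m$. A power $c^e$, possibly trivial, between two letters with new indices $i$ and $i'$ becomes $c^{e+e_i-e_{i'}}$. Dropping primes, the cyclic words for $g^{\pm1}$ over $\mathcal B_{t+1}$ have the following property.
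\begin{quote}
$(*)$ Letters $x_i^{\pm1}$ and $x_{i'}^{\pm1}$ with $i\ne i'$ are never adjacent, and every subword $x_i^{\pm1}a^ex_m^{\pm1}$ with $i\ne m$ has $e>0$.
\end{quote}
Here subwords are read in the periodic word. By $(*)$ and the list of gates, $g$ can be illegal in $X_{t+1}$ only if $g$ or $g^{-1}$ has a subword $x_ma^ex_m^{\pm1}$ with $e>0$.

The same reasoning applies at stage $t+1$. So if $g$ is illegal in $X_{t+2}$, then $g^{\pm1}$ has a subword $x_{m'}a^ex_{m'}^{\pm1}$ over $\mathcal B_{t+2}$, where $e>0$ and $m'=j_{t+2}\ne m$. The letters other than $x_{m'}$ generate the same free factor in $\mathcal B_{t+1}$ and in $\mathcal B_{t+2}$, and the two letters $x_{m'}$ are conjugate by an element of this factor. Comparing normal forms by means of \eqref{eq:basis}, we find that over $\mathcal B_{t+1}$ the word for $g^{\pm1}$ contains
\[
x_{m'}\;a^{-1}x_m^{-1}a^{-p}\,(x_ma)^e\,a^px_ma\;x_{m'}^{\pm1},\qquad p=p_{t+1}.
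\]
This word is reduced, and its first three letters contradict $(*)$. So $g$ is legal in $X_{t+2}$.
\end{proof}

\begin{prop}\label{prop:tree}
Let $T=T_\lambda$ for some nonzero $\lambda\in C$. Then $T$ is free, arational and non-geometric. The map $\lambda'\mapsto T_{\lambda'}$ identifies $C$ linearly with $\D(T)$. In particular, $\PD(T)$ is a $d$-simplex.
\end{prop}

\begin{proof}
Lemma~\ref{lem:legal} applies to every proper free factor and, since $n\ge3$, to every subgroup generated by at most two elements. Let $A$ be a nontrivial subgroup of either kind. Every segment in the minimal $A$-subtree of $\tilde X_t$ lies in the axis of an element of $A$. So for large $t$ this subtree embeds isometrically in $T$. Thus $T$ is free and arational.

Each edge of $X_s$ lies in a legal loop: the loops $a$ and $x_i$ are legal, and so are the loops $g_ix_i\bar g_ia$. Hence any two points of $\tilde X_s$ lie on legal axes of elements $g,g'$. Their images in $\tilde X_t$ lie in the minimal subtree of $\langle g,g'\rangle$, so for large $t$ they are at the same distance as in $T$. By (F5), $T$ is non-geometric.

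By (F1), $\pi(X_t)\to[T]$, and so $T_{\lambda'}\in\D(T)$ for every nonzero $\lambda'\in C$. Conversely, a length measure on $T$ pulls back to an element of $C$, as in \cite[Proposition 3.1]{BGT}. The two give the same translation lengths, because every element is eventually legal. For the same reason the map is linear. It is injective because the lengths of the legal loops listed above determine $\lambda'_0$.
\end{proof}

\section{Dual currents}\label{sec:currents}

\begin{prop}\label{prop:currents}
The simplex $\PC(T)$ has dimension $1$.
\end{prop}

\begin{proof}
Regard $c_t$ as an immersed loop in $G_0$, of length $L_t$. For a reduced edge path $\sigma$ in $G_0$, the \emph{frequency} of $\sigma$ in a path or loop is the number of occurrences of $\sigma$ or $\bar\sigma$ divided by the length. Let $\eta_t$ be the counting current of $c_t$ divided by $L_t$, so that $\eta_t(\sigma)$ is the frequency of $\sigma$ in $c_t$.

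Let $i=j_{t+2}$ and $p=p_{t+1}$. The image of $\gamma_{t+2}$ in $G_{t+1}$ is
\[
a^p\,\gamma_{t+1}\,g_ix_i\bar g_i\,\bar\gamma_{t+1}\,a^{-p}\,\gamma_{t+1}.
\]
Since $i\ne j_{t+1}$, the stick $g_i$ maps to $a^{K_t}g_i$ in $H_t$. So $c_{t+2}$ consists of four powers of $c_t$, of total length at least $2K_tL_t$, and a remainder of total length at most $8h_t$. By (K4),
\[
|\eta_{t+2}(\sigma)-\eta_t(\sigma)|\le\frac{8h_t+4|\sigma|}{2K_tL_t}\le\frac{6|\sigma|\eps_t}{h_0}.
\]
Hence the even and odd subsequences of $(\eta_t)$ converge to nonzero currents $\eta^0$ and $\eta^1$. For the edge $\sigma=x_{j_1}$ we have $\eta_0(\sigma)=0$ and $\eta_1(\sigma)=1/L_1\ge1/(2h_0)$, while the errors sum to at most $12\eps_0/h_0<1/(2h_0)$. So $\eta^0\ne\eta^1$, and as both are normalized they are not proportional. The element $c_t$ is represented by an edge of $X_{t+1}$, so $\norm{c_t}_T\to0$ by \eqref{eq:volzero}. By continuity of the length pairing \cite{KL}, both currents are dual to $T$.

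Now consider the images in $G_0$ of the edges of $G_t$, as $t\to\infty$. Each loop maps to some $c_{t'}$ with $t'\to\infty$. By \eqref{eq:factor} and (K4), each stick other than $g_{j_t}$ maps to a power of $c_{t-1}$, apart from a vanishing proportion of its length. In the same sense, $g_{j_t}$ maps to two powers of $c_{t-2}$. So all edge images become long, and their frequencies approach $\{\eta^0,\eta^1\}$.

Let $\mu$ be any normalized current dual to $T$. By (F4) it has the same support as $\eta^0$. Thus, for each $t$, any finite path in its support is a subpath of a concatenation of images of edges of $G_t$. The number $\mu(\sigma)$ is the limit, as $l\to\infty$, of the $\mu$-average of the frequencies of $\sigma$ in paths of length $l$. Letting first $l$ and then $t$ tend to infinity, we see that on any finite set of paths, $\mu$ agrees with a convex combination of $\eta^0$ and $\eta^1$. So $\mu$ lies in the segment joining them.
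\end{proof}

\section{The limit set of the unfolding path}\label{sec:limit}

\subsection{The path}

Let $s$ be a steering stage, and recall the numbers $z(e)$ from rule (c). For each $i$ define $y_i$ to be the smaller of two numbers: the length of $g_i$ in $H_s$, and
\[
z(x_i)\ \text{ if }i\ne j,\qquad z(a)\ \text{ if }i=j.
\]
Let $W_s$ be the marked graph $H_s$ with each stick $g_i$ shortened by $y_i/2$ and each loop $x_i$ lengthened by $y_i$. Folding the two ends of each $x_i$ together along a length $y_i/2$ gives a map $W_s\to H_s$. It sends the path $g_ix_i\bar g_i$ isometrically onto its namesake.

\begin{lemma}\label{lem:lift}
There is an unfolding path that passes through $W_s$ for every steering stage $s$.
\end{lemma}

\begin{proof}
No edge image under $\psi_t$ crosses a turn $\{x_i,\bar x_i\}$, and the only turn that can map to such a turn is its namesake. The same holds for $G_{s+1}\to H_s$. So no edge image under the composition $G_{s+P}\to H_s$ crosses one of these turns. Moreover, $\psi_t$ sends $v$ and $v_{j_t}$ to $v$, and every other vertex to its namesake. Every index occurs among $j_{s+1},\dots,j_{s+P-1}$, so the composition sends all vertices to $v$.

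Each edge of $G_{s+P}$ therefore maps to a concatenation of paths $a^{\pm1}$ and $g_ix_i^{\pm1}\bar g_i$. Reading the same concatenation in $W_s$ gives a factorization
\[
G_{s+P}\longrightarrow W_s\longrightarrow H_s\longrightarrow G_s
\]
by changes of marking that are isometric on edges. The map $W_s\to G_s$ sends edges to legal paths, and at each vertex it sends some turn to a legal turn. So we may concatenate these factorizations over all $s$ and fill them in by folding.
\end{proof}

\subsection{Accumulation on the whole simplex}

\begin{prop}\label{prop:limit}
The limit set of the path of Lemma~\ref{lem:lift} is $\PD(T)$.
\end{prop}

\begin{proof}
Fix a weight vector $w$, and let $s\to\infty$ through the steering stages to which it is assigned. Write $A\ll B$ if $A/B\to0$. By (K1), (K2), \eqref{eq:heaviest} and (K5), for all loops $e\ne x_j$ of $X_s$ and all $i\ne j,m$,
\begin{equation}\label{eq:scales}
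\ell_s(e)\ll z(e)\ll z(x_j)\ll z(g_m)\ll z(g_i),\qquad L_s\ll z(x_j).
\end{equation}
Also, by (K4), $\ell_s(g_i)\le K_{s-1}L_{s-1}+h_{s-1}\le2\ell_s(g_m)=2z(g_m)$.

In $H_s$ the sticks $g_i$ (for $i\neq j,m$), $g_m$ and $g_j$ have respective lengths
\[
k_iL_s+\ell_s(g_i)\sim\tfrac12z(g_i),\qquad
\ell_s(a)+L_s+\ell_s(g_m)\sim z(g_m),\qquad
k_jL_s-\ell_s(a)\sim\tfrac12z(x_j).
\]
By \eqref{eq:scales}, for large $s$ we have $y_i=z(x_i)$ for $i\ne j$ and $y_j=z(a)$, and these amounts are negligible compared with the sticks. So the sticks of $W_s$ have the same asymptotic lengths as those of $H_s$. Writing $\omega$ for the metric of $W_s$, its loops satisfy
\[
\omega(a)=L_s,\qquad\omega(x_j)\sim z(a),\qquad\omega(x_i)\sim z(x_i)\quad(i\ne j).
\]

Define a change of marking $X_s\to W_s$ by \eqref{eq:phi} with $K=0$, appending the edge $g_m$ to the image of $g_m$. Collapsing $g_m$ in the target gives a train track map, and $g_m$ is crossed only on entering or leaving the loop $x_m$. So legal loops map to immersed loops. The pull-back $\nu$ of $\omega$ to $X_s$ is
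\[
\begin{aligned}
\nu(g_i)&=\omega(g_i)+|k_j-k_i|L_s+\omega(g_j)\qquad(i\ne j,m),\\
\nu(g_m)&=\omega(g_m)+(k_j+1)L_s+3\omega(g_j)+\omega(x_j),\\
\nu(x_j)&=2\omega(g_j)+L_s+\omega(x_j),\\
\nu(a)&=\omega(x_j),\qquad\nu(x_i)=\omega(x_i)\quad(i\ne j).
\end{aligned}
\]
By \eqref{eq:scales} and rule (c), $\nu(e)\sim z(e)$ for every edge $e$ of $X_s$. Therefore the pull-back of $\nu/R_s$ to $X_0$ is
\[
\frac1{R_s}\sum_e\nu(e)N_s(e)\,u_s(e)=\sum_e\bigl(w(e)+o(1)\bigr)u_s(e).
\]
By Lemma~\ref{lem:cone}, a subsequence of these vectors converges to a nonzero $\lambda_0\in C$. The distance from $\lambda_0$ to $\sum_\alpha w(\alpha)u^\alpha$, summed over the protected colors, is at most the total weight of the unprotected colors.

Let $\lambda=(\lambda_t)$ be the corresponding length measure. The transition matrices are invertible, so for each fixed $t$ the pull-back of $\nu/R_s$ to $X_t$ converges to $\lambda_t$ along the subsequence. Any $g\ne1$ is legal in some $X_t$ by Lemma~\ref{lem:legal}. For $s\ge t$, its length in that pull-back is exactly $\norm{g}_{W_s}/R_s$. Hence $W_s/R_s\to T_\lambda$.

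As $w$ varies, the trees obtained are dense in $\PD(T)$, by Lemma~\ref{lem:cone} and Proposition~\ref{prop:tree}. The limit set is closed, so it contains $\PD(T)$. Lemma~\ref{lem:contained} gives the reverse inclusion.
\end{proof}

\section{The upper bound}\label{sec:upper}

\subsection{Arational limit sets}

The chain of subgraphs in the next proof comes from \cite{BFK}, where it yields $2n-1$ in place of $2n-2$.

\begin{prop}\label{prop:upper}
If the limit set of an unfolding path in $\CV$ contains an arational tree $T$, then its dimension is at most $2n-3$.
\end{prop}

\begin{proof}
Let $\lambda^1,\dots,\lambda^k$ represent the ergodic length measures on $T$. By Lemma~\ref{lem:contained} it suffices to show that $k\le2n-2$. Give $T$ the metric $\lambda=\sum\lambda^i$, and take a folding path $Y_s\to T$ as in (F3). Legality refers to the maps to $T$.

There are arbitrarily large $s$ for which $Y_s$ has an illegal embedded circle. Otherwise the length of the shortest loop of $Y_s$ would eventually be a continuous positive function with values in the countable set $\{\norm{g}_T\}$. It would then be constant, although $\vol Y_s\to0$.

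Put $\delta=1/(100n)$. By (F2) and the Lebesgue differentiation theorem, an edge of $Y_0$ contains arcs $I_i$ with $\lambda^i(I_i)\ge(1-\delta)\lambda(I_i)$. Choose $Y=Y_s$ with an illegal embedded circle and with $s$ large. After discarding partial edges at its ends, the image of $I_i$ is a legal edge path $Q_i$ in $Y$ with $\lambda^i(Q_i)\ge(1-2\delta)\lambda(Q_i)$.

Say that an edge $e$ has \emph{type $i$} if $\lambda^i(e)>\lambda(e)/2$. Edges not of type $i$ contribute at most $4\delta\lambda(Q_i)$ to the length of $Q_i$. Since $Y$ has fewer than $3n$ edges, $Q_i$ crosses some edge $e_i$ of type $i$ a number $M_i$ of times with $M_i\lambda(e_i)\ge\lambda(Q_i)/(6n)$. As $s$ is large, we may assume $M_i\ge8$. Renumber so that $\lambda(e_1)\le\dots\le\lambda(e_k)$. The total number of times that $Q_i$ crosses $e_{i+1},\dots,e_k$ is at most
\[
4\delta\lambda(Q_i)/\lambda(e_i)\le M_i/4.
\]
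So some subpath of $Q_i$ avoids these edges and crosses $e_i$ three times, twice in the same direction. This gives a legal loop that crosses $e_i$ and avoids $e_{i+1},\dots,e_k$. Let $Z_i$ be its image, and put $U_i=Z_1\cup\dots\cup Z_i$. Then $\emptyset=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_k$ are subgraphs in which every vertex has valence at least two.

Consider the complexity $2b_1-b_0$, where $b_0,b_1$ are the Betti numbers. It equals $2n-1$ for $Y$, and is smaller for every proper subgraph of this kind. There are two cases for the step from $U_{i-1}$ to $U_i$.
\begin{itemize}
\item If $Z_i$ is disjoint from $U_{i-1}$, the complexity rises by $2b_1(Z_i)-1\ge1$. Equality means that $Z_i$ is a circle, and this circle is legal.
\item If $Z_i$ meets $q\ge1$ components of $U_{i-1}$, and $b_1$ rises by $\beta$, the complexity rises by $2\beta+q-1$. If $q=1$ then $\beta\ge1$. So the rise is at least $1$, and equality forces $\beta=0$, in which case no new embedded circle appears.
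\end{itemize}
If $k\ge2n-1$, then every rise equals $1$ and $U_k=Y$. Every embedded circle of $Y$ is then legal, contrary to the choice of $Y$.
\end{proof}

\subsection{Larger limit sets without arationality}

\begin{proof}[Proof of Proposition~\ref{prop:reducible}]
The notation here is independent of the earlier sections. Write $n=2r+2$, and take a basis $a,b,y_1,z_1,\dots,y_r,z_r$ with word length $|\cdot|$. To any other basis associate the marked rose whose petals have the word lengths of its elements. Put $(a_0,b_0)=(a,b)$ and $(a_{t+1},b_{t+1})=(b_t,a_tb_t)$.

Let $\Omega\subset\R^{5r}$ be the open cone of parameters $\alpha_i>0$ and $0<\beta_{i1}<\dots<\beta_{i4}$, for $1\le i\le r$. Assign a rational point of $\Omega$ to each $t$, using every such point infinitely often. Suppose that $G_t$ is the rose of a basis
\[
a_t,\quad b_t,\quad u_iy_iu_i^{-1},\quad u_iz_iu_i^{-1},
\]
where the $u_i$ are positive words in $a,b$, empty when $t=0$. For large integers $M$ and $R$, chosen in that order, put
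\[
w_{il}=b_t^{\lfloor R\beta_{il}/|b_t|\rfloor}\,a_t^{\lfloor R\alpha_i/|a_t|\rfloor}\,b_t^{iM}u_i\qquad(1\le l\le4).
\]
Let $W_t$ be the rose of the basis $a_{t+1},\ b_{t+1},\ w_{i1}y_iw_{i2}^{-1},\ w_{i3}z_iw_{i4}^{-1}$. Define $G_{t+1}$ by taking $w_{i4}$ as the new $u_i$. In the sequence $\cdots\to G_{t+1}\to W_t\to G_t\to\cdots$, each basis is expressed in the next by products that have no cancellation in the original letters, and positive words in $a,b$ give legal loops. So the sequence fills in to an unfolding path.

We compute $\norm{g}_{W_t}$ as $R\to\infty$, for $t$ large and $|g|\le t$. If $g$ is conjugate into $\langle a,b\rangle$, this length is independent of $R$. Otherwise write $g$ as a reduced cyclic product of letters $y_i^{\pm1},z_i^{\pm1}$ separated by elements $h\in\langle a,b\rangle$. Up to errors bounded in $R$, a letter $y_i^{\pm1}$ contributes $R(2\alpha_i+\beta_{i1}+\beta_{i2})$, and a letter $z_i^{\pm1}$ contributes $R(2\alpha_i+\beta_{i3}+\beta_{i4})$. Each $h$ contributes the length of a word $w_{il}hw_{i'l'}^{-1}$ in the petals $a_{t+1},b_{t+1}$.

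If $h=1$ and $i=i'$, this last contribution is $R|\beta_{il}-\beta_{il'}|$. Otherwise the element $b_t^{iM}u_ihu_{i'}^{-1}b_t^{-i'M}$ is not a power of $a_t$. For $i=i'$ this is because $|a_t|>t\ge|h|$. For $i\ne i'$ it is because the exponent sum of $b_t$ is nonzero when $M$ is large. So the cancellation in $w_{il}hw_{i'l'}^{-1}$ is bounded in $R$. Since $b_t=a_{t+1}$ and $a_t=b_{t+1}a_{t+1}^{-1}$, the contribution is
\[
R(\zeta_t\alpha_i+\beta_{il}+\zeta_t\alpha_{i'}+\beta_{i'l'}),\qquad\text{where}\quad\zeta_t=1+2|b_t|/|a_t|\longrightarrow\zeta=2+\sqrt5 .
\]

Choose $R$ so that the total error is at most $R/t$ whenever $|g|\le t$. The resulting limiting length function is linear on $\Omega$, and the limit set, being closed, contains the projectivized image of $\Omega$. Omitting the index $i$, we have
\begin{gather*}
\norm{y}=2\alpha+2\beta_2,\qquad\norm{z}=2\alpha+2\beta_4,\qquad\norm{yz}=4\alpha+2\beta_3+2\beta_4,\\
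\norm{ya}=2(1+\zeta)\alpha+2\beta_1+2\beta_2,\qquad\norm{za}=2(1+\zeta)\alpha+2\beta_3+2\beta_4 .
\end{gather*}
Since $\zeta\ne1$, these lengths determine $\alpha$ and then all the $\beta_l$. So the linear map is injective, and the limit set contains a cell of dimension $5r-1=\frac52n-6$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1), and carry out the construction of Section~\ref{sec:setup}. By Proposition~\ref{prop:tree}, the limiting tree $T$ is non-geometric and arational, and $\PD(T)$ is a $d$-simplex. By Proposition~\ref{prop:currents}, $\PC(T)$ is a $1$-simplex. By Proposition~\ref{prop:limit}, $\PD(T)$ is the limit set of an unfolding path. This proves (2). Statement (2) clearly implies (3), and (3) implies (1) by Proposition~\ref{prop:upper}.
\end{proof}

\begin{thebibliography}{BGT}

\bibitem[BF]{BF} M.~Bestvina and M.~Feighn, \emph{Hyperbolicity of the complex of free factors}, Adv. Math. 256 (2014).

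\bibitem[BFK]{BFK} M.~Bestvina, E.~Field and S.~Kwak, \emph{Nonunique ergodicity on the boundary of Outer space}, arXiv:2409.15591.

\bibitem[BGT]{BGT} M.~Bestvina, R.~Gupta and J.~Tao, \emph{Limit sets of unfolding paths in Outer space}, arXiv:2207.06992.

\bibitem[BR]{BR} M.~Bestvina and P.~Reynolds, \emph{The boundary of the complex of free factors}, Duke Math. J. 164 (2015).

\bibitem[CHR]{CHR} T.~Coulbois, A.~Hilion and P.~Reynolds, \emph{Indecomposable $F_N$-trees and minimal laminations}, Groups Geom. Dyn. 9 (2015).

\bibitem[Gab]{Gabai} D.~Gabai, \emph{Almost filling laminations and the connectivity of ending lamination space}, Geom. Topol. 13 (2009).

\bibitem[GL]{GL} D.~Gaboriau and G.~Levitt, \emph{The rank of actions on $\R$-trees}, Ann. Sci. \'Ec. Norm. Sup\'er. 28 (1995).

\bibitem[Gui]{Gui} V.~Guirardel, \emph{Dynamics of $\mathrm{Out}(F_n)$ on the boundary of outer space}, Ann. Sci. \'Ec. Norm. Sup\'er. 33 (2000).

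\bibitem[Ham]{Ham} U.~Hamenst\"adt, \emph{The boundary of the free splitting graph and the free factor graph}, arXiv:1211.1630.

\bibitem[Hor]{Hor} C.~Horbez, \emph{The horoboundary of outer space, and growth under random automorphisms}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016); arXiv:1407.3608.

\bibitem[KL]{KL} I.~Kapovich and M.~Lustig, \emph{Geometric intersection number and analogues of the curve complex for free groups}, Geom. Topol. 13 (2009).

\bibitem[Kea]{Keane} M.~Keane, \emph{Non-ergodic interval exchange transformations}, Israel J. Math. 26 (1977).

\bibitem[LLR]{LLR} C.~Leininger, A.~Lenzhen and K.~Rafi, \emph{Limit sets of Teichm\"uller geodesics with minimal non-uniquely ergodic vertical foliation}, J. Reine Angew. Math. 737 (2018).

\bibitem[Len]{Len} A.~Lenzhen, \emph{Teichm\"uller geodesics that do not have a limit in $\mathcal{PMF}$}, Geom. Topol. 12 (2008).

\bibitem[LMR]{LMR} A.~Lenzhen, B.~Modami and K.~Rafi, \emph{Teichm\"uller geodesics with $d$-dimensional limit sets}, J. Mod. Dyn. 12 (2018).

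\bibitem[LP]{LP} G.~Levitt and F.~Paulin, \emph{Geometric group actions on trees}, Amer. J. Math. 119 (1997).

\bibitem[NPR]{NPR} H.~Namazi, A.~Pettet and P.~Reynolds, \emph{Ergodic decompositions for folding and unfolding paths in Outer space}, arXiv:1410.8870.

\bibitem[Rey]{Rey} P.~Reynolds, \emph{Reducing systems for very small trees}, arXiv:1211.3378.

\end{thebibliography}

\end{document}
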